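\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,a4}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\def\ha{\frac{1}{2}}
\def\pa{\partial}
\def\eps{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newenvironment{demo}{\noindent{\it Proof.--}\ }{\hfill$\square$\medskip}

\begin{document}

\title{A semi-classical inverse problem:\\
Taylor expansions from a single identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Colin de Verdi\`ere and Guillemin proved that, in dimension 1, the quantum
Birkhoff normal form of a Schr\"odinger operator at a non degenerate
critical point determines the Taylor series of the potential up to
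reflection, provided that the cubic term is not zero. We deduce this from
an exact identity for the difference of two normal forms. {\bf Only the
cubic term of the normalizing transformation has to be computed.} Minima and
maxima are treated together. A short additional argument removes the
hypothesis on the cubic term.
\end{abstract}

\section{Introduction}

Let us fix a sign $\eps=\pm1$ and a real formal potential
$V(x)=\frac{\eps}{2}x^2+\sum_{j\geq3}a_jx^j$. The operator
$-\ha\hbar^2\frac{d^2}{dx^2}+V$ has the Weyl symbol
\[ H=\Omega+\sum_{j\geq3}a_jx^j~,\qquad \Omega=\ha(\xi^2+\eps x^2)~. \]
A formal conjugation, recalled in Section \ref{sec:qbnf}, brings $H$ to its
quantum Birkhoff normal form (QBNF)
\begin{equation}\label{equ:qbnf}
B=\Omega+\sum_{2j+k\geq2}b_{j,k}\hbar^{2j}\Omega^k~.
\end{equation}
The potentials $V(x)$ and $V(-x)$ share the same $B$, so the inverse problem
is:

{\bf can $V$ be read off from $B$, up to this reflection?}

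The answer given in \cite{CG} is the following.

\begin{theo}[Colin de Verdi\`ere and Guillemin]\label{theo:main}
We have
\[ a_3=\pm\sqrt{2b_{1,0}}~,\qquad a_4=\frac23\,b_{0,2}+5\eps\,b_{1,0}~. \]
If $a_3\ne0$, then the sign of $a_3$, the $b_{0,k}$'s and the $b_{1,k}$'s
determine every $a_j$.
\end{theo}

\begin{rem}
The 2008 arXiv text of \cite{CG} has $b_{1,0}=a_3^2$ instead of
$b_{1,0}=\ha a_3^2$, and no factor $\eps$. These constants have to be
corrected as above; see Remark \ref{rem:check}. The value $\ha a_3^2$ agrees
with the formulas of \cite{Wang,Wei}.
\end{rem}

The proof in \cite{CG} follows the unknowns $a_{2N-1}$, $a_{2N}$ through the
homological equations of degrees $2N-1$ and $2N$. This involves the generator
of degree $2N-1$ and double Moyal brackets, and the first terms need their
own calculation. Wang \cite{Wang} and Wei \cite{Wei} have carried this scheme
to dimension 2. The closest statement to ours is in \cite[Section 2]{Wei},
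where the homological equations are reduced to a triangular system which
involves only the cubic generator. For $N\geq3$, Proposition
\ref{prop:diff} below is the one-dimensional form of that system.

At a minimum there are also analytic approaches. Hezari \cite{Hez} found the
spectral form of the theorem independently, by computing wave invariants.
Colin de Verdi\`ere \cite{CV} and Guillemin and Wang \cite{GW} recover a
potential well from two terms of a trace expansion, by Abel inversion.

We compare two potentials instead. If $\psi$, $\tilde\psi$ are eigenfunctions
for $V$, $\tilde V$ with eigenvalues $\lambda$, $\tilde\lambda$, then
\[ (\tilde\lambda-\lambda)\,(\tilde\psi\,|\,\psi)
   =(\tilde\psi\,|\,(\tilde V-V)\psi)~. \]
This classical formula is sometimes called the integral Hellmann--Feynman
theorem \cite{KP}. Our observation is that it has an equally short
counterpart for normal forms (Lemma \ref{lemm:identity}), whose lowest order
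term gives both parts of Theorem \ref{theo:main}. We use no explicit
generator beyond degree 3, no computation of iterated brackets and no trace
formula. Sections \ref{sec:weyl} to \ref{sec:qbnf} contain standard material,
and the proof itself is in Sections \ref{sec:diff} and \ref{sec:ind}.

The same identity answers the first open problem of \cite{CG}
(Section \ref{sec:zero}):

\begin{theo}\label{theo:zero}
Whatever the value of $a_3$, the $b_{0,k}$'s and the $b_{1,k}$'s determine
the series $V(x)$ up to $x\mapsto-x$.
\end{theo}

For a well, the analogous result with the spectrum in a fixed energy interval
as data is in \cite[Section 9]{CV}.

\section{The Moyal product and the Weyl algebra}\label{sec:weyl}

We give $x^l\xi^m\hbar^n$ the degree $l+m+2n$. A {\it symbol} is a formal sum
$F=F_0+F_1+\cdots$, where $F_d$ is a finite complex linear combination of
monomials of degree $d$. As in \cite{Fed}, we allow any $n\in\Z$. We write
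$O(d)$ for a symbol with no terms of degree $<d$.

Symbols form a graded associative algebra for the Moyal product
\[ F\star G=\sum_{j\geq0}\frac1{j!}\Big(\frac{\hbar}{2i}\Big)^j\{F,G\}_j~,
\quad
\{F,G\}_j=\sum_{l=0}^j(-1)^l\binom jl\,
\pa_x^l\pa_\xi^{j-l}F\;\pa_x^{j-l}\pa_\xi^lG~. \]
Let $\sigma$ be the substitution $\xi\mapsto-\xi$. The formula shows that
$\sigma(F\star G)=\sigma G\star\sigma F$. Since $\Omega$ is quadratic, it
also shows that the derivation $LF:=\frac i\hbar(\Omega\star F-F\star\Omega)$
is $L=\xi\pa_x-\eps x\pa_\xi$.

\section{A lemma on averages}

Choose $\kappa$ with $\kappa^2=-\eps$, and put $z=\xi+\kappa x$,
$w=\xi-\kappa x$. Then $zw=2\Omega$, and $z^lw^m\hbar^n$ is an eigenvector of
$L$ with eigenvalue $\kappa(l-m)$. We call $l-m$ its {\it weight}. Weights
add under $\star$, because $L$ is a derivation.

The {\it average} $\av F$ is the part of $F$ of weight $0$, which is a series
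in $\Omega$ and $\hbar$. For $\eps=1$, it is the mean of $F$ over rotations.
Symbols of odd degree have zero average, so $L$ is invertible in each odd
degree.

\begin{lemm}\label{lemm:av}
\begin{enumerate}
\item[(a)] $\av{x^{2n}}=c_n\Omega^n$, with $c_n=\binom{2n}{n}(\eps/2)^n\ne0$.
\item[(b)] If $B$ has weight $0$, then
$\av{B\star F}=\av{F\star B}=B\star\av F$.
\item[(c)] If $T(x,\xi)$ is a polynomial which is odd in $\xi$, and $f=f(x)$,
then
\[ \av{\frac i\hbar\,T\star f}=-\av{\frac i\hbar\,f\star T}
=\av{\ha\,\pa_\xi T\,f'-\frac{\hbar^2}{48}\,\pa_\xi^3T\,f'''+\cdots}~, \]
where the omitted terms are multiples of $\hbar^{j-1}\pa_\xi^jT\,f^{(j)}$
with $j\geq5$.
\end{enumerate}
\end{lemm}

\begin{demo}
For (a), take the middle term in the binomial expansion of
$\big((z-w)/2\kappa\big)^{2n}$. Next, $\sigma$ exchanges $z$ and $-w$, so
$\av{\sigma F}=\av F$ and $\sigma B=B$. Since weights add,
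$\av{B\star F}=B\star\av F$. Hence also
$\av{F\star B}=\av{B\star\sigma F}=B\star\av F$, which gives (b). For (c), we
have $\{T,f\}_j=(-1)^j\{f,T\}_j=\pa_\xi^jT\,f^{(j)}$. When $j$ is even, this
is odd in $\xi$ and so has zero average.
\end{demo}

\section{The QBNF}\label{sec:qbnf}

Let $S=S_3+S_4+\cdots$ be a real power series in $x$, $\xi$, $\hbar^2$, and
let $u$ be the $\star$-exponential of $iS/\hbar$. It is a symbol, because
$S/\hbar=O(1)$. The QBNF is defined by choosing $S$ so that
\begin{equation}\label{equ:conj}
B=u\star H\star u^{-1}=\exp\Big(\frac i\hbar\,{\rm ad}_\star S\Big)H
\end{equation}
has weight $0$. Such an $S$ exists by Birkhoff's usual argument (see
\cite{CVN}): the term $S_n$ changes (\ref{equ:conj}) by $-LS_n+O(n+1)$, so it
can be chosen to remove the terms of degree $n$ and non zero weight. The
operation $\frac i\hbar{\rm ad}_\star S$ preserves real power series in $x$,
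$\xi$, $\hbar^2$, so $B$ has the form (\ref{equ:qbnf}).

In degree $3$, (\ref{equ:conj}) reads $LS_3=a_3x^3$. Therefore $S_3=a_3T$,
and
\begin{equation}\label{equ:u}
u^{\pm1}=1\pm\frac i\hbar\,a_3T+O(2)~,\qquad
T=-\eps x^2\xi-\frac23\,\xi^3~.
\end{equation}

\section{The difference of two normal forms}\label{sec:diff}

Let $\tilde V$ be a second potential with the same $\eps$. We mark the
objects attached to it with a tilde, and put $W=\tilde V-V=\tilde H-H$.

\begin{lemm}\label{lemm:identity}
We have
\begin{equation}\label{equ:identity}
(\tilde B-B)\star\av{\tilde u\star u^{-1}}=\av{\tilde u\star W\star u^{-1}}~.
\end{equation}
In particular, if the right hand side is $O(d)$, then it is equal to
$\tilde B-B$ modulo $O(d+1)$.
\end{lemm}

\begin{demo}
Put $g=\tilde u\star u^{-1}$. From
$\tilde u\star\tilde H=\tilde B\star\tilde u$ and
$H\star u^{-1}=u^{-1}\star B$, we get
\[ \tilde u\star W\star u^{-1}=\tilde B\star g-g\star B~. \]
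Take averages and use Lemma \ref{lemm:av}(b). The last assertion holds
because $\av g=1+O(1)$.
\end{demo}

The case $W=0$ shows, in passing, that $B$ does not depend on the choice
of $S$.

\begin{prop}\label{prop:diff}
If $N\geq2$ and $W=\alpha x^{2N-1}+\beta x^{2N}+O(2N+1)$, then
\begin{align}
\tilde b_{1,N-2}-b_{1,N-2}
 &=\ha\binom{2N-1}{3}c_{N-2}\,(a_3+\tilde a_3)\,\alpha~,\label{equ:odd}\\
\tilde b_{0,N}-b_{0,N}
 &=c_N\Big(\beta-\frac\eps2(2N+1)(a_3+\tilde a_3)\,\alpha\Big)~.
 \label{equ:even}
\end{align}
\end{prop}

\begin{demo}
By (\ref{equ:u}), modulo $O(2N+1)$,
\[ \tilde u\star W\star u^{-1}\equiv\alpha x^{2N-1}+\beta x^{2N}
+\alpha\,\frac i\hbar
\big(\tilde a_3\,T\star x^{2N-1}-a_3\,x^{2N-1}\star T\big)~. \]
The first term has zero average, and the others have degree $2N$. Since
$\pa_\xi T=\eps x^2-4\Omega$ and $\pa_\xi^3T=-4$, Lemmas \ref{lemm:identity}
and \ref{lemm:av}(c) give, again modulo $O(2N+1)$,
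\[ \tilde B-B\equiv\beta\av{x^{2N}}+\frac{\alpha(a_3+\tilde a_3)}2
\av{(2N-1)(\eps x^2-4\Omega)x^{2N-2}+\binom{2N-1}3\hbar^2x^{2N-4}}. \]
Now apply Lemma \ref{lemm:av}(a) and the relation $(2N-1)c_{N-1}=\eps Nc_N$.
\end{demo}

\section{The first terms and the induction}\label{sec:ind}

We can now prove Theorem \ref{theo:main}.

{\it The first terms.} Compare a given potential with $\frac\eps2x^2$, whose
QBNF is $\Omega$. Proposition \ref{prop:diff} with $N=2$ gives
\[ b_{1,0}=\ha a_3^2~,\qquad b_{0,2}=\frac32a_4-\frac{15}4\eps a_3^2~, \]
and these are the formulas of the theorem.

{\it The induction.} Let $V$ and $\tilde V$ have the same $b_{0,k}$'s and
$b_{1,k}$'s, and let $a_3$, $\tilde a_3$ be non zero and of the same sign.
Suppose that $V$ and $\tilde V$ agree up to degree $2N-2$, as they do for
$N=2$. Since $a_3+\tilde a_3\ne0$, Equation (\ref{equ:odd}) gives $\alpha=0$,
and then Equation (\ref{equ:even}) gives $\beta=0$. So they agree up to
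degree $2N$. Hence $V=\tilde V$. \hfill$\square$

\medskip
The proof is constructive. If $V$ is the truncation of $\tilde V$ at degree
$2N-2\geq4$, then (\ref{equ:odd}) and (\ref{equ:even}) are formulas for
$\tilde a_{2N-1}$ and $\tilde a_{2N}$.

\begin{rem}\label{rem:check}
The value of $b_{1,0}$ can be checked on $V=\ha x^2+ax^3$. By second order
perturbation theory, the coefficient of $\hbar^2$ in the lowest formal
eigenvalue is $-\frac{a^2}8\big(9+\frac63\big)=-\frac{11}8a^2$. Since
$\Omega^2=\Omega\star\Omega+\hbar^2/4$, the QBNF gives
$\ha b_{0,2}+b_{1,0}=-\frac{15}8a^2+b_{1,0}$ for the same coefficient. Thus
$b_{1,0}=\ha a^2$. The discrepancy with \cite{CG} comes from the $\hbar^2$
part of $[S_3,[S_3,\Omega]^\star]^\star$, which is missing from the equation
of degree $4$ there.
\end{rem}

\section{The case $a_3=0$}\label{sec:zero}

This section proves Theorem \ref{theo:zero}; it is not needed for Theorem
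\ref{theo:main}. Let $V$ and $\tilde V$ have the same $b_{0,k}$'s and
$b_{1,k}$'s. If both are even, then (\ref{equ:even}) with $\alpha=0$ gives
$V=\tilde V$ by induction. Otherwise, let $p=2n+1$ be the least odd index
with $(a_p,\tilde a_p)\ne(0,0)$. The substitution
$(x,\xi)\mapsto(-x,-\xi)$ preserves $\star$ and $\Omega$, so we may replace
$\tilde V(x)$ by $\tilde V(-x)$ without changing $\tilde B$. We can therefore
assume that $a_p+\tilde a_p\ne0$, and we show that $W=0$.

{\it The first odd generator.} Let $m\leq p$ be odd, and suppose that $S$ has
no terms of odd degree $<m$. In degree $m$, (\ref{equ:conj}) then reads
$LS_m=a_mx^m$. By induction, $S_m=0$ for odd $m<p$, and $S_p=a_pT_p$ with
$LT_p=x^p$. So the odd degree part of $u^{\pm1}$ is
$\pm\frac i\hbar a_pT_p+O(p-1)$, and likewise for $\tilde u$. Comparing
coefficients in $LT_p=x^p$, we find
\[ T_p=-\sum_{k=0}^n\eps^{k+1}\gamma_k\,x^{2n-2k}\xi^{2k+1}~,\qquad
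\gamma_0=1~,\quad\gamma_{k+1}=\frac{2n-2k}{2k+3}\,\gamma_k~, \]
so that $\gamma_0,\dots,\gamma_n$ are positive.

The average $\av{x^{2l}\xi^{2m}}$ is a positive multiple of
$\eps^l\Omega^{l+m}$. Indeed, for $\eps=1$ it is a mean over circles, and the
expression of $\eps x^2$ and $\xi^2$ in terms of $z$, $w$ does not depend on
$\eps$. Hence, for odd $q\geq3$, the terms $k=1,\dots,n$ all contribute with
the same sign to $\av{x^{q-3}\pa_\xi^3T_p}$, and
\begin{equation}\label{equ:nonzero}
\av{x^{q-3}\,\pa_\xi^3T_p}\ne0~.
\end{equation}

{\it The lowest term of $\tilde B-B$.} Suppose that $W\ne0$. Let $\alpha x^q$
and $\beta x^r$ be the lowest non zero terms of its odd and even parts. If
one of these parts vanishes, we take its exponent to be $\infty$ and omit the
corresponding term. Put $d=\min(r,\,p+q-2)$. The even degree part of
$\tilde u\star W\star u^{-1}$ is
\[ \beta x^r+\alpha\,\frac i\hbar
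\big(\tilde a_p\,T_p\star x^q-a_p\,x^q\star T_p\big)+O(d+1)~. \]
Lemmas \ref{lemm:identity} and \ref{lemm:av}(c) give
\[ \tilde B-B=\beta\av{x^r}+\alpha(a_p+\tilde a_p)
\av{\frac i\hbar\,T_p\star x^q}+O(d+1)~. \]
If $r<p+q-2$, the $\hbar^0$ term of degree $d$ is $\beta\av{x^r}\ne0$.
Otherwise the $\hbar^2$ term of degree $d$ is a non zero multiple of
(\ref{equ:nonzero}). Both cases contradict the hypothesis, so $W=0$.
\hfill$\square$

\end{document}
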